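\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{fact}{Fact}

\newcommand{\OPT}{\text{\textsc{Opt}}}
\newcommand{\ALG}{\text{\textsc{Alg}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}

\title{One Clique per Block: A Short Analysis of\\ Online EF1 Interval Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider unweighted online interval scheduling with revocation on $m$ identical machines, where the schedule must be envy-free up to one item (EF1) at all times.
Borst, Shahkarami, and Vaish proved that their algorithm Greedy-Balanced is $(2-\frac1m)$-competitive against the offline optimum without fairness, and that no deterministic algorithm does better.
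Their upper bound rests on a charging argument over an auxiliary graph.

We prove the same bound for the same algorithm by a direct count.
All intervals given up for the sake of fairness while the minimum load is $k$ have a common point, and this point also lies in an interval that the algorithm keeps.
The optimum can use at most $m$ intervals through that point.
The proof also shows that Greedy-Balanced retains its guarantee when its first step, a simulation of an optimal unfair algorithm, is deleted.
We include a shortened proof of the matching lower bound.
\end{abstract}

\section{Introduction}

In interval scheduling, each request occupies a fixed window of time, and a machine serves one request at a time~\cite{KLPS07}.
When the machines stand for workers and the requests for paid jobs, it matters both how many requests are served and who serves them.
Fair division offers a standard requirement for the second concern, \emph{envy-freeness up to one item} (EF1)~\cite{LMMS04,Bud11}.
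For jobs of equal value, it asks that no worker hold two more jobs than another.

Borst, Shahkarami, and Vaish~\cite{BSV26} determined the cost of this requirement when requests arrive online and running requests may be revoked.
Without fairness, a greedy rule is optimal~\cite{FN95}.
With fairness, the best deterministic competitive ratio on $m$ machines is exactly $2-\frac1m$, and it is attained by an algorithm called \emph{Greedy-Balanced}.
The algorithm has four steps, but its analysis passes through seventeen auxiliary statements.
This suggests a question:
\begin{quote}
\emph{Is there a direct reason why the algorithm falls behind the optimum by at most $m-1$ intervals for every $m$ that it keeps?}
\end{quote}
We show that there is, and that it takes one observation and one claim to establish.

\subsection{Our Contributions and Techniques}

\paragraph{A Short Proof of the Upper Bound.}
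Theorem~\ref{thm:upper} is the main theorem of~\cite{BSV26} (Theorem~4 there).
We prove it for the unchanged algorithm, for every $m$, with no additive constant, and with arbitrary ties among endpoints and among the algorithm's choices.
Like the original proof, ours uses the optimality of the unfair greedy rule~\cite{FN95}, which is reproved in a few lines in the appendix.

\paragraph{An Algorithm Without the Filter.}
Greedy-Balanced simulates the unfair greedy rule and discards whatever that rule discards.
Our proof shows that this filter is unnecessary (Corollary~\ref{cor:nofilter}).
It is enough to apply the greedy rule to the machines of minimum load, and the analysis of this variant needs no outside result.

\paragraph{The Lower Bound.}
To cover the whole statement that $2-\frac1m$ is the optimal ratio, we also prove the lower bound (Theorem~\ref{thm:lower}; Theorem~5 in~\cite{BSV26}).
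The adversary is that of~\cite{BSV26}, with two small changes that remove a perturbation argument and a case distinction.
We do not revisit the offline results of that paper.

\paragraph{Technical Overview.}
As in~\cite{BSV26}, we divide the run into \emph{blocks} according to the minimum load.
The original proof assigns a provider machine and a receiver to each loss in a block, proves exchange properties of the resulting graph, charges its edges to distinct machines, and finally finds a machine that is not charged.

We instead follow one machine that stays at the minimum load $k$ throughout the block.
Whenever fairness forces a discard, this machine is running its $k$-th interval, and the discarded interval ends no earlier than that one.
Later replacements can only move the end of the machine's $k$-th interval to the left, and never into the past.
So every such discarded interval covers the last moment of the interval that finally occupies this position.
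These intervals form a clique, from which the optimum takes at most $m$ and the algorithm takes one.

\subsection{Related Work}

Online interval scheduling goes back to Lipton and Tomkins~\cite{LT94}.
The greedy rule for unweighted intervals on $m$ machines is due to Faigle and Nawijn~\cite{FN95}; see also Carlisle and Lloyd~\cite{CL95}.
With arbitrary weights, no deterministic algorithm has a constant ratio~\cite{Woe94}.
Offline EF1 allocation under conflict constraints, including interval conflicts, is studied by Equbal et al.~\cite{EGI26}.

The closest work is~\cite{BSV26}, which contains the only earlier proof of Theorem~\ref{thm:upper} that we know.
From it we take the model, the algorithm, the blocks, and the observation that the end time of a light machine's leader only decreases.
That paper also shows that a lost interval contains the later rejection times of its block, and its Provider Lemma uses the fact that $m+1$ intervals through a point cannot all be scheduled.
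What we add is to put one interval of the algorithm's final schedule in a clique with the discarded intervals, and to bound the optimum by these cliques directly.
Bounding a union of $m$ independent sets by a clique cover is classical: it is the easy direction of the min--max theorems of Greene and Kleitman~\cite{GK76} and Greene~\cite{Gre76}.

\section{Preliminaries}

\paragraph{Interval Scheduling Model.}
An instance $\I$ is a finite collection of intervals $I=[s_I,e_I)$ with $s_I<e_I$, all of unit weight.
A \emph{schedule} places some of them on $m$ identical machines so that the intervals on each machine are disjoint.
A set of intervals is \emph{feasible} if some schedule holds all of it.
In particular, a feasible set has at most $m$ intervals through any point.
We write $\OPT(\I)$ for a largest feasible set.

\paragraph{Online Model.}
Intervals are presented one at a time, by nondecreasing start time.
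The algorithm must reject the arriving interval or place it on a machine, where it stays unless it is revoked before its end.
Rejected and revoked intervals are \emph{discarded} and cannot return.
We write $\ALG(\I)$ for the set of intervals in the final schedule.

We number the intervals on each machine from left to right and call the last one the machine's \emph{leader}.
When $I$ arrives, a machine is \emph{busy} if it has a leader that ends after $s_I$, and \emph{available} otherwise.
All earlier arrivals start at or before $s_I$, so the scheduled intervals that overlap $I$ are exactly the leaders of the busy machines.

\paragraph{Fairness and Performance.}
The \emph{load} of a machine is the number of intervals on it, including finished ones.
With unit weights, a schedule is \emph{EF1} exactly when any two loads differ by at most one.
A machine is \emph{light} if its current load is minimum.
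The \emph{fair competitive ratio} of an online algorithm that is EF1 at all times is the least $\alpha$ with $|\OPT(\I)|\le\alpha\,|\ALG(\I)|$ for all $\I$.

\paragraph{Benchmark.}
The algorithm \emph{Greedy-Optimal}, denoted by $\E$, ignores fairness.
It places the arriving interval $I$ on an available machine if there is one.
Otherwise it takes a leader $J$ with the latest end, replaces $J$ by $I$ if $e_I<e_J$, and rejects $I$ if not.

\begin{fact}[Faigle and Nawijn~\cite{FN95}]\label{fact:fn}
For every instance $\I$, the final set $\E(\I)$ is a largest feasible set.
\end{fact}

\section{Online EF1 Scheduling}

We first state and analyze the algorithm, and then show that its ratio cannot be improved.

\subsection{Online EF1 Algorithm}

\paragraph{Greedy-Balanced Algorithm.}
The algorithm of~\cite{BSV26} runs $\E$ in the background.
It handles an arriving interval $I$ by the first of the following steps that applies, breaking ties arbitrarily.
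\begin{enumerate}
\item \textbf{Filter.} If $\E$ rejects $I$, reject $I$. If $\E$ replaces an interval $J$ by $I$, and $J$ is in the algorithm's own schedule, replace $J$ by $I$ there too.
\item \textbf{Place.} If some light machine is available, place $I$ on it.
\item \textbf{Replace.} Let $J$ end latest among the leaders of the light machines. If $e_I<e_J$, replace $J$ by $I$.
\item \textbf{Reject.} Reject $I$.
\end{enumerate}
In~\cite{BSV26}, step~2 is phrased as using a least-loaded available machine provided that EF1 is preserved.
This is the same rule, since adding an interval to an EF1 schedule preserves EF1 exactly when the receiving machine is light.

\begin{theorem}[Online EF1 Upper Bound]\label{thm:upper}
Greedy-Balanced is EF1 at all times, and for every instance $\I$,
\[
|\OPT(\I)|\;\le\;\Bigl(2-\frac1m\Bigr)\,|\ALG(\I)|.
\]
\end{theorem}

\begin{proof}
The following is immediate from the four steps.

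\begin{observation}\label{obs:moves}
The schedule changes in only two ways: the arriving interval is appended to a light machine, or it replaces a leader that ends later than it does.
Hence loads never decrease and never differ by more than one.
\end{observation}

In particular, EF1 always holds.
Let $\omega$ be the minimum load in the final schedule, so that $m\omega\le|\ALG(\I)|$.
For $0\le k\le\omega$, let \emph{block $k$} consist of the arrivals that find the minimum load equal to $k$.
Let $D_k$ be the set of intervals revoked in step~3 or rejected in step~4 during block $k$.
An empty machine is light and available, so $D_0=\emptyset$.

\begin{claim}[One clique per block]\label{claim:clique}
For each $1\le k\le\omega$, there is a machine whose $k$-th interval $W_k$ in the final schedule is such that all intervals of $D_k\cup\{W_k\}$ have a common point.
\end{claim}

\begin{proof}
If $D_k=\emptyset$, any machine will do.
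Otherwise, let $\ell$ be a machine that is light when the last interval of block $k$ arrives, and let $W_k$ be its $k$-th interval in the final schedule.
Since loads never decrease, $\ell$ has load $k$ and is light at every arrival of the block.

Consider any $J\in D_k$, discarded on the arrival of $I$ (possibly $J=I$).
Step~2 did not apply, so $I$ found $\ell$ busy with its $k$-th interval, say $K$.
Steps~3 and~4 discard an interval that ends latest among $I$ and the leaders of the light machines.
Thus
\[
s_J\le s_I<e_K\le e_J .
\]
By Observation~\ref{obs:moves}, either $W_k=K$, or $W_k$ took the position of $K$ through one or more replacements.
In the latter case $W_k$ ends before $K$, and it is $I$ or a later arrival, so it ends after $s_I$.
In both cases $s_I<e_{W_k}\le e_K$, and therefore
\[
s_J<e_{W_k}\le e_J .
\]
Hence every point just to the left of $e_{W_k}$ lies in $W_k$ and in all $J\in D_k$.
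\end{proof}

Let $O=\E(\I)$, which is a largest feasible set by Fact~\ref{fact:fn}.
Step~1 discards only intervals that $\E$ discards, so
\begin{equation}\label{eq:cover}
O\subseteq\ALG(\I)\cup D_1\cup\dots\cup D_\omega .
\end{equation}
By Claim~\ref{claim:clique}, $O$ has at most $m$ intervals in each set $D_k\cup\{W_k\}$.
The rest of $O$ lies in $\ALG(\I)\setminus\{W_1,\dots,W_\omega\}$.
The intervals $W_k$ are distinct, because they occupy different positions in the final schedule.
We conclude that
\[
|O|\;\le\;m\omega+\bigl(|\ALG(\I)|-\omega\bigr)
\;=\;|\ALG(\I)|+(m-1)\,\omega
\;\le\;\Bigl(2-\frac1m\Bigr)\,|\ALG(\I)|. \qedhere
\]
\end{proof}

\paragraph{Removing the Filter.}
The proof never benefits from step~1, so we may delete it.

\begin{corollary}[Upper Bound Without the Filter]\label{cor:nofilter}
The algorithm consisting of steps~2--4 alone is EF1 at all times and has fair competitive ratio at most $2-\frac1m$.
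\end{corollary}

\begin{proof}
Observation~\ref{obs:moves} and Claim~\ref{claim:clique} hold with the same proofs.
Every discarded interval now lies in some $D_k$, so \eqref{eq:cover} holds for every $O\subseteq\I$.
Apply the final count to $O=\OPT(\I)$.
\end{proof}

\subsection{Lower Bound}

The adversary of~\cite{BSV26} watches one machine and nests new intervals inside those that this machine accepts.
We release middle thirds where it releases first halves, which makes all start times distinct.
We also stop after a fixed number of intervals, so an algorithm that stalls needs no separate treatment.

\begin{theorem}[Online EF1 Lower Bound]\label{thm:lower}
For every deterministic online EF1 algorithm and every $n$, there is an instance $\I$ with
\[
|\OPT(\I)|=n\;\ge\;\Bigl(2-\frac1m\Bigr)\bigl(|\ALG(\I)|-(m-1)\bigr).
\]
Letting $n\to\infty$, the fair competitive ratio is at least $2-\frac1m$.
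\end{theorem}

\begin{proof}
The adversary works in phases $j=0,1,2,\dots$, and starts phase $j$ with the window $[j,j+1)$.
It repeatedly releases the middle third $I$ of the current window.
If the algorithm places $I$ on machine~1, then $I$ is a \emph{success} and becomes the new window.
Otherwise $I$ is a \emph{failure}, and the window shrinks to its last third.
A phase is complete at its $m$-th success, and the instance ends after $n$ intervals in total.
Start times increase strictly.
Within a phase, a success contains all later intervals, and a failure is disjoint from them.

\paragraph{The optimum keeps everything.}
Place each interval on machine $1+r$, where $r\le m-1$ is the number of earlier successes in its phase.
If two intervals of one phase share a machine, the earlier one is a failure, so they are disjoint.
Different phases are disjoint in time.
Hence $|\OPT(\I)|=n$.

\paragraph{The algorithm falls behind.}
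Let $a=|\ALG(\I)|$, and let $p$ be the number of complete phases.
Machine~1 receives exactly the successes, and it keeps at most one per phase because they are nested.
So each complete phase has at least $m-1$ discarded intervals, which gives $n\ge a+(m-1)p$.
Moreover, the final load of machine~1 is at most $p+1$, so EF1 gives $a\le(p+1)+(m-1)(p+2)=mp+2m-1$.
Eliminating $p$,
\[
n\;\ge\;a+\frac{m-1}{m}\,(a-2m+1)\;=\;\Bigl(2-\frac1m\Bigr)\bigl(a-(m-1)\bigr). \qedhere
\]
\end{proof}

\section{Discussion}

The ratio $2-\frac1m=1+\frac{m-1}{m}$ has a plain reading.
Each time the minimum load rises, the algorithm has gained $m$ intervals and becomes liable for one more clique, on which the optimum can be ahead by $m-1$.

Without the filter, these cliques and the remaining kept intervals partition the whole instance, so they bound other benchmarks as well.
For example, the same count shows that an unfair schedule on any number $M\ge1$ of machines holds at most $\bigl(1+\frac{M-1}{m}\bigr)|\ALG(\I)|$ intervals, where $\ALG$ is the algorithm of Corollary~\ref{cor:nofilter} on $m$ machines.
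Our arguments do not settle whether randomization can improve on $2-\frac1m$, a question raised in~\cite{BSV26}.

\appendix
\section{Optimality of Greedy-Optimal}

For completeness, we give the standard exchange argument for Fact~\ref{fact:fn}.
A set with at most $m$ intervals through every point is feasible, since taking its intervals by start time always leaves a machine available.

We show by induction over the arrivals that some largest feasible set $O$ contains no interval discarded by $\E$ so far.
Suppose that $\E$ discards $J\in O$ on the arrival of $I$.
Then $I$ and the $m$ leaders that it finds all contain $s_I$, and $J$ ends latest among them.
One of these $m+1$ intervals, say $K$, is not in $O$.
The set $O'=(O\setminus\{J\})\cup\{K\}$ has the same size as $O$ and contains no discarded interval.

A point $t\ge s_I$ of $K$ also lies in $J$, so no point $t\ge s_I$ is covered more often by $O'$ than by $O$.
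The members of $O'$ through a point $t<s_I$ arrived before $I$ and have not been discarded.
They are therefore in the schedule of $\E$, and there are at most $m$ of them.
Thus $O'$ is feasible, which completes the induction.
After the last arrival we have $O\subseteq\E(\I)$, as required.\qed

\end{document}
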